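\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\IF}{\mathcal{I}_{\mathcal F}}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\dlip}{d_{\mathrm{Lip}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ddr}{\mathrm{d}}

\title{The minimax rate for the law of a random probability\\ in every hierarchical integral probability metric}
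\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The law of a random probability is typically observed through $n$ independent groups of $m$ exchangeable observations. Catalano and Lavenant introduced hierarchical integral probability metrics to compare such laws. For Lipschitz test functions on a bounded subset of $\R^d$, $d\ge3$, they obtained the estimation rate $n^{-1/d}+m^{-1/d}$. We determine the minimax risk up to universal constants, for all $n$ and $m$ and for every separable class of test functions with uniformly bounded oscillation. In the Lipschitz case with $d \ge 3$ it is of order $n^{-1/d}+m^{-1}+\{m\log(e+nm^{-d/2})\}^{-1/2}$. We also find the exact rate of the hierarchical empirical estimator, whose dependence on $m$ is $m^{-1/2}$ in the worst case and $m^{-1}$ for a Dirichlet process, in every dimension.
\end{abstract}

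\section{Introduction}

This work is about recovering the law $\Q$ of a random probability from grouped data. In a hierarchical model each of $n$ groups has its own distribution $\tilde P_i$, drawn independently from $\Q$, and the statistician sees $m$ observations from each $\tilde P_i$. The two sample sizes play different roles: $n$ determines how much of $\Q$ has been explored, and $m$ how sharply each $\tilde P_i$ is seen.

How well one can do depends on the distance. \citet{CL24} showed that empirical laws may converge more slowly than any power of $n$ in the Wasserstein over Wasserstein distance. They proposed instead the hierarchical integral probability metric (HIPM) $\dF$, which compares the laws of the integrals $\tilde P(f)$ uniformly over $f$ in a class $\F$. Their main sample complexity result, Theorem 4.4, concerns the Lipschitz class on a bounded subset of $\R^d$. It bounds the expected error of the hierarchical empirical estimator by a multiple of
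\begin{equation}\label{eq:old}
n^{-1/2}+m^{-1/2}\quad(d=1),\qquad \frac{\log n}{\sqrt n}+\frac{\log m}{\sqrt m}\quad(d=2),\qquad n^{-1/d}+m^{-1/d}\quad(d\ge3).
\end{equation}
To our knowledge these are the best bounds that have been stated for the HIPM. They leave three questions open.
\begin{enumerate}
\item \emph{Sharpness.} What is the true rate of the empirical estimator?
\item \emph{Optimality.} What is the best rate that any estimator can achieve?
\item \emph{Choice of the class.} Which features of $\F$ determine this rate?
\end{enumerate}

Two special cases are well understood. If the $\tilde P_i$ are observed exactly, the problem is the convergence of an empirical measure in a max-sliced Wasserstein distance. It was studied on Banach spaces by \citet{Boe24}, and the chain rule of \citet{CR23} applies to it. If $\F$ consists of a single function, the problem is to learn a population of parameters. The minimax rate is then $n^{-1/2}+m^{-1}+(m\log n)^{-1/2}$: see \citet{TKV17} and \citet{VKVK19} for binomial data, and Section 3.1 of \citet{Liu26} for all $n,m$ and real-valued data. The logarithmic gain comes from a bias correction that greatly amplifies the noise. For an HIPM this correction has to work for a whole class at once, and it turns out that part of the gain is then necessarily lost.

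We answer all three questions. Set
\[
\tau_1(n)=n^{-1/2},\qquad \tau_2(n)=\sqrt{\log(en)/n},\qquad \tau_d(n)=n^{-1/d}\quad(d\ge3).
\]
For the Lipschitz class, the worst-case error of the empirical estimator is of order $\tau_d(n)+m^{-1/2}$, so that there is no curse of dimensionality in $m$. The minimax risk is of order
\begin{equation}\label{eq:new}
\tau_d(n)+\frac1m+\frac{1}{\sqrt{m\log(e+n\,m^{-d/2})}}.
\end{equation}
This is a special case of a formula that holds for arbitrary classes, with no convexity, smoothness or entropy assumption and with universal constants (Theorem~\ref{th:main}).

To summarize, we i) introduce a two-scale notion of shattering (Section~\ref{sec:background}); ii) use it to characterize the minimax risk in every HIPM (Section~\ref{sec:rates}); iii) construct an estimator that attains this risk (Section~\ref{sec:estimator}); iv) show that for the Dirichlet process the empirical estimator already converges at the exact rate $1/m$ in the group size (Section~\ref{sec:dp}). The proofs are in Appendix~\ref{app}.

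\section{Background and main definition}\label{sec:background}

Let $\X$ be a Polish space and $\PP(\X)$ the space of probabilities on $\X$. We write $P(f)=\int f\,\ddr P$, $\law$ for the law of a random variable, $\W$ for the Wasserstein distance of order 1, and $P_{(n)}$ for the empirical measure of $n$ independent draws from $P$. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. To \emph{clip} a number to a closed interval is to replace it with the nearest point of the interval.

Throughout, $\F$ is a class of Borel functions on $\X$ with
\[
D=\sup_{f\in\F}\,\sup_{x,y\in\X}|f(x)-f(y)|\in(0,\infty).
\]
For measurability we assume that $\F$ is separable, in the sense that every element is the pointwise limit of a sequence from a countable subclass $\F_0$. The distances below do not change when a constant is added to a test function. We therefore fix $x_0\in\X$ and replace each $f$ with $f-f(x_0)$, so that $f(x_0)=0$ and $|f|\le D$.

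\begin{definition}[\citealp{CL24}]
Let $\IF(P_1,P_2)=\sup_{f\in\F}|P_1(f)-P_2(f)|$ be the integral probability metric (IPM) of $\F$. The corresponding HIPM between $\Q_1,\Q_2\in\PP(\PP(\X))$ is
\[
\dF(\Q_1,\Q_2)=\sup_{f\in\F}\W\big(\law(\tilde P_1(f)),\law(\tilde P_2(f))\big),\qquad \tilde P_i\sim\Q_i .
\]
When $\F$ is the class of 1-Lipschitz functions it is denoted by $\dlip$.
\end{definition}

We do not need these distances to separate points. Let $\G$ be the set of 1-Lipschitz functions on $\R$ that vanish at $0$ and are constant on each of $(-\infty,-D]$ and $[D,\infty)$. With the notation $\Q[f,g]=\int g(P(f))\,\Q(\ddr P)$, Kantorovich duality gives
\begin{equation}\label{eq:dual}
\dF(\Q_1,\Q_2)=\sup_{f\in\F,\,g\in\G}\big|\Q_1[f,g]-\Q_2[f,g]\big|\ \ge\ \IF\big(\E(\tilde P_1),\E(\tilde P_2)\big).
\end{equation}
The supremum may be restricted to $\F_0$ and to a countable uniformly dense set $\G_0\subset\G$.

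The data are generated as follows. The probabilities $\tilde P_1,\dots,\tilde P_n$ are i.i.d.\ from $\Q$ and are not observed. Given these, the observations $X^{(i)}_j\sim\tilde P_i$, for $i\le n$ and $j\le m$, are independent. The hierarchical empirical estimator is
\[
\tilde\Q_{(n,m)}=\frac1n\sum_{i=1}^n\delta_{\tilde P_{i,(m)}},\qquad \tilde P_{i,(m)}=\frac1m\sum_{j=1}^m\delta_{X_j^{(i)}},
\]
and we write $\Q^{(m)}=\law(\tilde P_{1,(m)})$ for its mean. We study the minimax risk
\[
\M_{n,m}(\F)=\inf_{\hat\Q}\ \sup_{\Q\in\PP(\PP(\X))}\E\,\dF(\hat\Q,\Q),
\]
where $\hat\Q$ ranges over universally measurable functions of the data with values in $\PP(\PP(\X))$.

The answer involves two characteristics of $\F$. The first is the ordinary sample complexity of the IPM,
\[
r_n(\F)=\sup_{P\in\PP(\X)}\E\,\IF(P_{(n)},P).
\]
The second refines the fat-shattering dimension of \citet{KS94}. A class \emph{shatters} the points $x_1,\dots,x_k$ \emph{with gap} $s>0$ if there are numbers $\ell_1,\dots,\ell_k$ such that, for every $S\subset\{1,\dots,k\}$, some $f$ in the class satisfies $f(x_i)\ge\ell_i+s$ for $i\in S$ and $f(x_i)\le\ell_i$ for $i\notin S$. For $k=0$ this only says that the class is non-empty.

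\begin{definition}\label{def:delta}
Let $k\ge0$ be an integer and $s,\lambda>0$. The triple $(k,s,\lambda)$ is \emph{admissible} if there are $a,b\in\X$ such that the subclass
\[
\F_{a,b,\lambda}=\{f\in\F: f(a)-f(b)\ge\lambda\}
\]
shatters some $k$ points with gap $s$. We set
\[
\Delta_{n,m}(\F)=\sup\bigg\{\min\bigg(s,\frac{\lambda}{\sqrt{m\log(en/(k+1))}}\bigg):\ (k,s,\lambda)\text{ admissible},\ k<n\bigg\}.
\]
\end{definition}

Thus $\lambda$ measures a large-scale variation shared by many test functions, and $s$ the small scale at which they still vary freely. One always has $D/\sqrt{m\log(en)}\le\Delta_{n,m}(\F)\le D/\sqrt m$.

\section{Sample complexity}\label{sec:rates}

We begin with the empirical estimator. The bounds \eqref{eq:old} are obtained by comparing each $\tilde P_{i,(m)}$ with $\tilde P_i$, which allows a different test function in each group. This loss disappears if one views $\tilde\Q_{(n,m)}$ as the empirical measure of $\Q^{(m)}$ and applies the chain rule of \citet{CR23}.

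\begin{proposition}\label{th:emp}
Let $\Q$ have mean measure $\mu=\E(\tilde P_1)$. For all $n,m\ge1$,
\begin{equation}\label{eq:emp}
\E\,\dF(\tilde\Q_{(n,m)},\Q^{(m)})\le C\Big(\E\,\IF(\mu_{(n)},\mu)+\frac D{\sqrt n}\Big),\qquad \dF(\Q^{(m)},\Q)\le\frac{D}{2\sqrt m}.
\end{equation}
Moreover, $\sup_\Q\E\,\dF(\tilde\Q_{(n,m)},\Q)\asymp r_n(\F)+D/\sqrt m$.
\end{proposition}

Our main result says exactly how much of the term $D/\sqrt m$ can be removed by a better estimator.

\begin{theorem}\label{th:main}
For every class $\F$ as in Section~\ref{sec:background} and all $n,m\ge1$,
\[
\M_{n,m}(\F)\asymp r_n(\F)+\frac Dm+\Delta_{n,m}(\F).
\]
The constants do not depend on $\X$, $\F$, $n$ or $m$.
\end{theorem}

The first term would be present even if the $\tilde P_i$ were observed. The second reflects that groups of size $m$ identify only $m$ moments of $\tilde P(f)$. For the third, consider a ripple of wavelength $\lambda/\sqrt{mJ}$ in the law of $\tilde P(f)$. Seen through $m$ observations it can be damped by a factor $e^{-cJ}$. Shattering $k$ points provides $e^{ck}$ different functions $f$ along which to place the ripple, and $n$ groups cannot tell which one was used unless $ne^{-cJ}$ is at least of order $k$.

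For convex classes the two scales decouple. Let $s_k(\F)$ be the supremum of the gaps with which $\F$ shatters some $k$ points, with $s_0(\F)=\infty$ and $\sup\emptyset=0$.

\begin{corollary}\label{th:convex}
If $\F$ is convex, then
\[
\M_{n,m}(\F)\asymp r_n(\F)+\frac Dm+\max_{0\le k<n}\min\bigg(s_k(\F),\frac{D}{\sqrt{m\log(en/(k+1))}}\bigg).
\]
\end{corollary}

This covers H\"older balls, maximum mean discrepancies with bounded continuous kernels, and the Lipschitz class on any Polish space with a bounded metric. In the setting of \eqref{eq:old} it reads as follows.

\begin{corollary}\label{th:lip}
Let $\X\subset\R^d$ be compact with non-empty interior. For all $n,m\ge1$, with constants depending only on $\X$,
\begin{align*}
\sup_\Q\E\,\dlip(\tilde\Q_{(n,m)},\Q)&\asymp\tau_d(n)+\frac1{\sqrt m},\\
\inf_{\hat\Q}\sup_\Q\E\,\dlip(\hat\Q,\Q)&\asymp\tau_d(n)+\frac1m+\frac{1}{\sqrt{m\log(e+n\,m^{-d/2})}} .
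\end{align*}
\end{corollary}

The bounds \eqref{eq:old} call for $m$ of order $n$ to balance the two errors. By Corollary~\ref{th:lip}, the group size that is necessary and sufficient for the rate $\tau_d(n)$ is of order
\[
\frac n{\log n}\quad(d=1),\qquad \frac{n}{\log n\,\log\log n}\quad(d=2),\qquad n^{2/d}\quad(d\ge3).
\]

We close with two non-convex examples. First, let $\F$ consist of the indicators of a family of sets with Vapnik--Chervonenkis dimension $V$, where $2\le V\le n$. It is classical that $r_n(\F)\asymp\sqrt{V/n}$. Taking $a$ and $b=x_0$ in a shattered set shows that $(V-2,1,1)$ is admissible, and Sauer's lemma gives $k\le CV$ for every admissible triple. Hence
\[
\M_{n,m}(\F)\asymp\sqrt{\frac Vn}+\frac1m+\frac1{\sqrt{m\log(en/V)}} .
\]

Second, let $n=m^2$ be large, $k=\lfloor n/\log n\rfloor$ and $\X=\{x_0,\dots,x_k\}$. Let $\F$ consist of the indicator of $x_1$ and of all functions with values in $[0,m^{-1/2}]$ that vanish at $x_0$. Then $r_n(\F)\le C(m\log m)^{-1/2}$, and only the indicator belongs to a class $\F_{a,b,\lambda}$ with $\lambda>m^{-1/2}$. So $\M_{n,m}(\F)\asymp(m\log m)^{-1/2}$. The convex hull of $\F$ has the same IPM, but by Corollary~\ref{th:convex} its risk is of order $(m\log\log m)^{-1/2}$. The second scale in Definition~\ref{def:delta} is therefore needed in general.

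\section{Construction of an optimal estimator}\label{sec:estimator}

The estimator combines two ingredients. The first corrects the bias of $g(\text{sample mean})$ within one group. It is a Taylor expansion around a pilot estimate, evaluated on independent blocks. This device is familiar in functional estimation \citep{Nem00,KL23} and is close to local moment matching \citep{HJW18}. We write $m_0=\lceil m/2\rceil$.

\begin{lemma}\label{th:debias}
Let $h>0$, let $1\le J\le m/2$ be an integer, and let $g:\R\to\R$ be 1-Lipschitz. There is a continuous function $\Psi_{g,J}:\R^m\to\R$ with $|\Psi_{g,J}|\le he^{J/2}$ and the following property. If $Y_1,\dots,Y_m$ are i.i.d.\ with mean $\theta$ and take values in an interval of length at most $h\sqrt{2mJ}$, then
\[
\bigg|\E\bigg[g\Big(\frac1{m_0}\sum_{j\le m_0}Y_j\Big)+\Psi_{g,J}(Y_1,\dots,Y_m)\bigg]-g(\theta)\bigg|\le Ch .
\]
\end{lemma}

The correction is too noisy to be used on all of $\F$, so we apply it only on a net. The second ingredient bounds the size of this net. We regard vectors in $\R^N$ as functions on $\{1,\dots,N\}$. For $T\subset\R^N$ we write $\Rad(T)=N^{-1}\E\sup_{t\in T}|\sum_i\epsilon_it_i|$, where the $\epsilon_i$ are independent uniform signs.

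\begin{lemma}\label{th:net}
There is a universal constant $C_*$ with the following property. Let $T\subset\R^N$, $\rho>0$ and $1\le k\le N$. Assume that $\Rad(T)\le\rho$ and that $T$ shatters at most $k$ coordinates with gap $\rho$. Then a subset of $T$ whose distinct elements satisfy $N^{-1}\|t-t'\|_1>C_*\rho$ has at most $(eN/k)^{Ck}$ elements.
\end{lemma}

The estimate of \citet{MV03} has $1/\rho$ in place of $N/k$. That would not suffice when $N/k$ grows slowly.

\paragraph{The estimator.} We rescale so that $D=1$, assume $n\ge2$, and set
\[
N=\lfloor n/2\rfloor,\qquad h=2\Delta_{n,m}(\F)+2/m .
\]
The variables $Z_i=X_1^{(N+i)}$, $i\le N$, are i.i.d.\ from the mean measure $\mu$ and independent of the first $N$ groups. Let $\mu_{(N)}$ be their empirical measure, $\F|_Z=\{(f(Z_i))_{i\le N}:f\in\F\}$ and $\rho=h+\Rad(\F|_Z)$.

\begin{enumerate}
\item \emph{Levels.} For $f\in\F_0$ let $I_f=[\min_if(Z_i),\max_if(Z_i)]$. The level of $f$ is $J(f)=\lfloor|I_f|^2/(mh^2)\rfloor$. Since $|I_f|\le1$ and $h\ge2/m$, it is at most $m/4$.

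\item \emph{Nets.} For each $J\ge1$, go through the functions of level $J$ in a fixed order. Retain $f$ if $\mu_{(N)}(|f-f'|)>C_*\rho$ for all $f'$ retained earlier at that level. Given any $f$ of level $J$, take the first retained $f'$ of that level with $\mu_{(N)}(|f-f'|)\le C_*\rho$, and let $f^\circ$ be $f'$ clipped to $I_{f'}$. If $f$ has level $0$, let $f^\circ$ be $f$ clipped to $I_f$. Fix also an $n^{-1/2}$-net of $\G$ in the supremum norm with at most $e^{C\sqrt n}$ elements, and let $g^\circ$ be an element of it nearest to $g$.

\item \emph{Correction.} Put $\hat\beta(f,g)=0$ if $J(f)=0$, and otherwise
\[
\hat\beta(f,g)=\frac1N\sum_{i=1}^N\Psi_{g^\circ,J(f)}\big(f^\circ(X_1^{(i)}),\dots,f^\circ(X_m^{(i)})\big).
\]
Let $\hat T(f,g)=\tilde\Q_{(N,m_0)}[f,g]+\hat\beta(f,g)$, where $\tilde\Q_{(N,m_0)}$ uses the first $m_0$ observations of the first $N$ groups.

\item \emph{Projection.} Let $\hat\Q$ minimize $\Q'\mapsto\sup_{f\in\F_0,g\in\G_0}|\hat T(f,g)-\Q'[f,g]|$ over $\PP(\PP(\X))$, up to an error $1/n$.
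\end{enumerate}

The criterion in the last step is jointly Borel in the data and in $\Q'$, so $\hat\Q$ can be chosen universally measurable \citep[Proposition 7.50]{BS78}. This estimator attains the upper bound in Theorem~\ref{th:main}.

\section{Application: Exact rates for the Dirichlet process}\label{sec:dp}

Let $\Q=\mathrm{DP}(\alpha,P_0)$ be the law of the Dirichlet process with concentration $\alpha>0$ and base probability $P_0$ \citep{Fer73}. Then $\Q^{(m)}$ is the law of the empirical measure of $m$ draws from a P\'olya urn. It is one of the finite-dimensional approximations in Proposition 6.1 of \citet{CL24}, where its error is bounded through the Wasserstein over Wasserstein distance, at the rate $m^{-1/2}$ on the line. For urns with finitely many colours the rate is known to be $1/m$ \citep{GR13,Jan20}. We show that in an HIPM this faster rate holds on any space, and we identify the dependence on $\alpha$ as $\alpha$ grows.

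\begin{theorem}\label{th:dp}
Let $\Q=\mathrm{DP}(\alpha,P_0)$ and $v=\frac{\alpha}{1+\alpha}D^{-2}\sup_{f\in\F}\Var_{P_0}(f)$. For all $m\ge1$,
\begin{equation}\label{eq:dp}
c\,v^4D\min\Big(\frac1{\sqrt m},\frac{\sqrt{1+\alpha}}m\Big)\le\dF(\Q^{(m)},\Q)\le C\,D\min\Big(\frac1{\sqrt m},\frac{\sqrt{1+\alpha}}m\Big).
\end{equation}
If $v>0$ then, for all $n,m\ge1$ and with constants depending only on $\alpha$ and $v$,
\[
\E\,\dF(\tilde\Q_{(n,m)},\Q)\asymp\E\,\IF\big((P_0)_{(n)},P_0\big)+\frac Dm .
\]
\end{theorem}

In particular, for fixed $\alpha$ and $P_0$ uniform on $[0,1]^d$, the error in $\dlip$ is of exact order $\tau_d(n)+1/m$. In dimension one, $\sqrt n$ atoms per realization are therefore enough for the parametric rate.

\section*{Limitations}

The estimator of Section~\ref{sec:estimator} settles a statistical question, and we do not claim that it can be computed efficiently. The constants are not optimized. The groups have equal sizes, and the test functions have bounded oscillation, which excludes the Lipschitz class on an unbounded space. The two sides of \eqref{eq:dp} match uniformly over $\alpha\ge1$ for a fixed $P_0$ with $v>0$, but not as $\alpha\to0$.

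\appendix
\section{Proofs}\label{app}

All statements about $\F$ are homogeneous, so we assume $D=1$. We write $r_n$, $\Delta$ and $\M$ for $r_n(\F)$, $\Delta_{n,m}(\F)$ and $\M_{n,m}(\F)$. Besides symmetrization, contraction and Sudakov's inequality \citep{LT91}, we use the following three results.

\begin{enumerate}
\item[(F1)] \citep[Theorem 1.1]{BL14} Every bounded $T\subset\R^N$ is contained in a sum $T_1+T_2$ with $\sup_{t\in T_1}\|t\|_1\le CN\Rad(T)$ and $\E\sup_{t\in T_2}\sum_i\gamma_it_i\le CN\Rad(T)$, where the $\gamma_i$ are independent standard Gaussians.
\item[(F2)] \citep[Theorem 2 with $k=1$]{CR23} For $T\subset[-1,1]^N$, the set $\G(T)=\{(g(t_i))_{i\le N}:g\in\G,t\in T\}$ satisfies $\Rad(\G(T))\le C(\Rad(T)+N^{-1/2})$.
\item[(F3)] \citep[Theorem 1]{MV03} There is a universal $c_0\in(0,1]$ with the following property. If $0<\eta<1$ and $T\subset[-1,1]^N$ shatters at most $k$ coordinates with gap $c_0\eta$, then $T$ is covered by $(2/\eta)^{Ck}$ balls of radius $\eta$ for the norm $N^{-1/2}\|\cdot\|_2$.
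\end{enumerate}

We also need three elementary facts. Khintchine's inequality, applied to $P=(\delta_a+\delta_b)/2$, gives $r_n\ge(8n)^{-1/2}$. By Jensen's inequality $nr_n$ is non-decreasing. Finally, if $Z_1,\dots,Z_N$ are i.i.d.\ from $\mu$, desymmetrization gives
\begin{equation}\label{eq:desym}
\E\,\Rad(\F|_Z)\le2\,\E\,\IF(\mu_{(N)},\mu)+N^{-1/2}\le Cr_N .
\end{equation}

\subsection*{Proof of Proposition~\ref{th:emp}}

The $\tilde P_{i,(m)}$ are i.i.d.\ with law $\Q^{(m)}$. Let $T=\{(\tilde P_{i,(m)}(f))_{i\le n}:f\in\F\}$. By \eqref{eq:dual}, symmetrization and (F2),
\[
\E\,\dF(\tilde\Q_{(n,m)},\Q^{(m)})\le2\,\E\,\Rad(\G(T))\le C\big(\E\,\Rad(T)+n^{-1/2}\big).
\]
The vector $(\tilde P_{i,(m)}(f))_{i}$ is the average over $j$ of the vectors $(f(X^{(i)}_j))_i$, and for each $j$ the variables $X_j^{(1)},\dots,X_j^{(n)}$ are i.i.d.\ from $\mu$. The triangle inequality and \eqref{eq:desym} give the first bound in \eqref{eq:emp}. The second holds because, given $\tilde P_1$, the variable $\tilde P_{1,(m)}(f)$ has mean $\tilde P_1(f)$ and variance at most $1/(4m)$. Together they give the worst-case upper bound.

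For the lower bound, let first $\Q$ be the law of $\delta_X$ with $X\sim P$. By \eqref{eq:dual} the expected error is at least $\E\,\IF(P_{(n)},P)$, whose supremum is $r_n$. Next let $\Q=\delta_P$ with $P=(\delta_a+\delta_b)/2$. For every $f\in\F$ the expected error is at least $\E|P_{(m)}(f)-P(f)|\ge|f(a)-f(b)|/\sqrt{8m}$. \qed

\subsection*{Proof of Lemma~\ref{th:debias}}

\emph{Step 1: blocks.} Let $\bar Y_0$ be the mean of the first $m_0$ variables and $\delta=\theta-\bar Y_0$. Among the remaining variables choose $J$ disjoint blocks of size $\lfloor m/(2J)\rfloor\ge m/(4J)$, with means $\bar Y_1,\dots,\bar Y_J$. Each of these has variance at most $2J^2h^2$. By Hoeffding's lemma $\delta$ is sub-Gaussian with variance proxy $Jh^2$, so $(\E\delta^{2J})^{1/(2J)}\le CJh$. Hence there is a universal $C_1$ such that
\begin{equation}\label{eq:moments}
\E(\delta^2+2J^2h^2)^j\le(C_1Jh)^{2j},\qquad 1\le j\le J .
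\end{equation}

\emph{Step 2: smoothing.} Fix a real Schwartz function $\varphi$ with integral one and Fourier transform supported in $[-1,1]$. Bernstein's inequality for band-limited functions gives $\|\varphi^{(j)}\|_{L_1}\le\|\varphi\|_{L_1}$ for all $j$. Let $\eta=4C_1h$ and let $G$ be the convolution of $g$ with $\eta^{-1}\varphi(\cdot/\eta)$. Since $g$ is 1-Lipschitz,
\[
\|G-g\|_\infty\le C\eta,\qquad\|G^{(j)}\|_\infty\le C\eta^{1-j}\quad(j\ge1).
\]

\emph{Step 3: expansion.} Define
\[
R=\sum_{j=1}^{J-1}\frac{G^{(j)}(\bar Y_0)}{j!}\prod_{l=1}^j(\bar Y_l-\bar Y_0).
\]
Given $\bar Y_0$, the factors $\bar Y_l-\bar Y_0$ are independent, with mean $\delta$ and second moment at most $\delta^2+2J^2h^2$. Thus $G(\bar Y_0)+\E(R\mid\bar Y_0)$ is the Taylor polynomial of $G$ of degree $J-1$ at $\bar Y_0$, evaluated at $\theta$. By \eqref{eq:moments} and $J!\ge(J/e)^J$,
\[
|\E[G(\bar Y_0)+R]-G(\theta)|\le C\eta\frac{(J/4)^J}{J!}\le Ch,\qquad (\E R^2)^{1/2}\le C\eta\sum_{j\ge1}\frac{(J/4)^j}{j!}\le Che^{J/4}.
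\]
Let $\Psi_{g,J}$ be $R$ clipped to $[-he^{J/2},he^{J/2}]$. Then $\E|R-\Psi_{g,J}|\le\E R^2/(he^{J/2})\le Ch$. Replacing $G$ with $g$ at $\bar Y_0$ and at $\theta$ costs another $Ch$. \qed

\subsection*{Proof of Lemma~\ref{th:net}}

\emph{Step 1: localization.} Take $T_1,T_2$ from (F1). By Sudakov's inequality, $T_2$ is covered by at most $e^k$ Euclidean balls of radius $CN\rho/\sqrt k$. So $T$ splits into at most $e^k$ pieces, each of which has a centre $u$ such that its elements can be written as
\[
t=u+y+z,\qquad\|y\|_2\le CN\rho/\sqrt k,\qquad\|z\|_1\le CN\rho .
\]
Let $A=\rho N/k$ and let $\chi$ clip every coordinate to $[-A,A]$. Since $(|y_i+z_i|-A)_+\le|z_i|+y_i^2/A$,
\begin{equation}\label{eq:clip}
\|t-u-\chi(t-u)\|_1\le\|z\|_1+\|y\|_2^2/A\le CN\rho .
\end{equation}

\emph{Step 2: covering one piece.} Let $T_u$ be the set of vectors $\chi(t-u)$ with $t$ in the piece. Suppose that $T_u$ shatters some coordinates with gap $\rho$ and thresholds $\ell_i$. Then $-A\le\ell_i<\ell_i+\rho\le A$, so the same inequalities hold before clipping, and $T$ shatters these coordinates with thresholds $\ell_i+u_i$. Thus $T_u$ shatters at most $k$ coordinates with gap $\rho$.

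Apply (F3) to $T_u/A$ with $\eta=k/(c_0N)$; if $\eta\ge1$ a single ball is enough. It follows that $T_u$ is covered by $(eN/k)^{Ck}$ balls of radius $\rho/c_0$ for $N^{-1/2}\|\cdot\|_2$, hence also for $N^{-1}\|\cdot\|_1$. By \eqref{eq:clip}, $T$ is covered by $e^k(eN/k)^{Ck}$ balls of radius $C_2\rho$ for $N^{-1}\|\cdot\|_1$, with $C_2$ universal. The lemma follows with $C_*=2C_2$. \qed

\subsection*{Proof of Theorem~\ref{th:main}: the upper bound}

For $n=1$ there is nothing to prove, since $\dF\le1\le Cr_1$. Let $n\ge2$ and consider the estimator of Section~\ref{sec:estimator}. We have $N\ge n/3$ and so $r_N\le3r_n$. By \eqref{eq:dual} and the triangle inequality,
\[
\dF(\hat\Q,\Q)\le2\sup_{f,g}|\hat T(f,g)-\Q[f,g]|+1/n,
\]
where here and below $f\in\F_0$ and $g\in\G_0$. It suffices to bound the expected supremum by $C(r_n+h)$.

\emph{Step 1: decomposition.} The bias $\beta(f,g)=\Q[f,g]-\Q^{(m_0)}[f,g]$ is defined for every bounded Borel $f$. Both $\Q$ and $\Q^{(m_0)}$ have mean measure $\mu$, so
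\[
|\beta(f,g)-\beta(f',g')|\le2\mu(|f-f'|)+2\|g-g'\|_\infty .
\]
Consequently,
\begin{equation}\label{eq:decomp}
|\hat T(f,g)-\Q[f,g]|\le\dF(\tilde\Q_{(N,m_0)},\Q^{(m_0)})+\frac2{\sqrt n}+2\mu(|f-f^\circ|)+|\hat\beta(f,g)-\beta(f^\circ,g^\circ)| .
\end{equation}
By Proposition~\ref{th:emp}, the first two terms have expectation at most $Cr_n$.

\emph{Step 2: accuracy of the nets.} Clipping $f'$ to $I_{f'}$ does not change its values at the $Z_i$. Hence $\mu_{(N)}(|f-f^\circ|)\le C_*\rho$ for all $f$. Each function $|f-f^\circ|$ belongs to the deterministic class
\[
\mathcal H=\big\{\,|f-u-(f'-u)_++(f'-u')_+|:\ f,f'\in\F_0,\ -1\le u\le u'\le1\big\}.
\]
The contraction principle gives $\Rad(\mathcal H|_Z)\le C(\Rad(\F|_Z)+N^{-1/2})$. By symmetrization and \eqref{eq:desym},
\[
\E\sup_f\mu(|f-f^\circ|)\le C_*\E\rho+2\,\E\,\Rad(\mathcal H|_Z)\le C(h+r_n).
\]

\emph{Step 3: size of the nets.} Fix a non-empty level $J\ge1$ and let $\lambda_J=h\sqrt{mJ}$. Every function of level $J$ lies in one of the at most $N^2$ classes $\F_{Z_i,Z_j,\lambda_J}$. Suppose that $(k,h,\lambda_J)$ is admissible and $k<n$. Since $h>\Delta$, Definition~\ref{def:delta} forces
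\[
\frac{\lambda_J}{\sqrt{m\log(en/(k+1))}}\le\Delta\le\frac h2,\qquad\text{and hence}\qquad k+1\le k_J:=\lfloor ne^{1-4J}\rfloor .
\]
This rules out $k=n-1$, and so also every larger $k$, because subsets of shattered sets are shattered. The value $k=0$ is admissible, so $1\le k_J\le N$.

Thus each class $\F_{Z_i,Z_j,\lambda_J}$ shatters fewer than $k_J$ points with gap $\rho\ge h$. By Lemma~\ref{th:net}, the logarithm of the number of pairs $(f^\circ,g^\circ)$ at level $J$ is at most
\begin{equation}\label{eq:count}
2\log N+Ck_J\log(en/k_J)+C\sqrt n\le C\sqrt{nk_J}\le Cne^{-2J}.
\end{equation}

\emph{Step 4: the correction.} We condition on $Z_1,\dots,Z_N$. If $J(f)=0$, then $f^\circ$ takes values in an interval of length at most $h\sqrt m$. Hence $|\beta(f^\circ,g^\circ)|\le h\sqrt{m}/(2\sqrt{m_0})\le h$, while $\hat\beta(f,g)=0$.

If $J(f)=J\ge1$, then $f^\circ$ takes values in an interval of length at most $h\sqrt{m(J+1)}\le h\sqrt{2mJ}$. Lemma~\ref{th:debias}, applied given $\tilde P_i$, shows that the mean of $\hat\beta(f,g)$ is within $Ch$ of $\beta(f^\circ,g^\circ)$. Moreover, $\hat\beta(f,g)$ is an average of $N$ independent terms bounded by $he^{J/2}$, and at level $J$ it depends on $(f,g)$ only through $(f^\circ,g^\circ)$. By Hoeffding's maximal inequality and \eqref{eq:count}, the largest deviation from the mean at level $J$ has expectation at most
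\[
Che^{J/2}\sqrt{ne^{-2J}/N}\le Che^{-J/2}.
\]
These bounds are summable in $J$. So the supremum of the last term in \eqref{eq:decomp} has expectation at most $Ch$, which completes the proof. \qed

\subsection*{Proof of Theorem~\ref{th:main}: the lower bound}

We bound $\M$ from below by each of the three terms. The first two steps are standard; compare \citet{TKV17} and \citet{Liu26}. The remaining steps use oscillating perturbations, as in deconvolution \citep{Fan91}, placed along many test functions.

\emph{Step 1: the term $r_n$.} If $\Q$ is the law of $\delta_X$ with $X\sim P$, the data amount to $n$ draws from $P$. By \eqref{eq:dual}, the mean measure $\hat P$ of an estimator $\hat\Q$ satisfies $\IF(\hat P,P)\le\dF(\hat\Q,\Q)$. Fix $\mu\in\PP(\X)$ and let $P=\frac1{2n}\sum_{i\le2n}\delta_{Z_i}$, with $Z_i$ i.i.d.\ from $\mu$. Generate the sample by drawing $n$ uniform indices. Let $P'$ be obtained from $P$ by resampling $Z_i$ for the first $n$ indices that were not drawn. Then $(\hat P,P)$ and $(\hat P,P')$ have the same law. With $\mu'_{(n)}$ an independent copy of $\mu_{(n)}$,
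\[
2\,\E\,\IF(\hat P,P)\ge\E\,\IF(P,P')=\tfrac12\E\,\IF(\mu_{(n)},\mu'_{(n)})\ge\tfrac12\E\,\IF(\mu_{(n)},\mu).
\]
Hence $\M\ge r_n/4$.

\emph{Step 2: the term $1/m$.} Choose $f,a,b$ with $f(a)-f(b)\ge1/2$. Let $\Q_\pm$ be the law of $\theta\delta_a+(1-\theta)\delta_b$, where $(m+1)\theta$ is a $\mathrm{Bin}(m+1,1/2)$ variable conditioned to be even, respectively odd. Finite differences of order $m+1$ annihilate polynomials of degree $m$, so the two laws of $\theta$ share their first $m$ moments. The data therefore have the same distribution under $\Q_+$ and $\Q_-$. The supports of the two laws of $\tilde P(f)$ are at distance at least $1/(2m+2)$. Hence $\M\ge1/(8m)$.

\emph{Step 3: a reference law.} Let $(k,s,\lambda)$ be admissible with $k<n$, as witnessed by $a,b$ and $x_1,\dots,x_k$. Set
\[
J=\Big\lceil\log\frac{100n}{k+1}\Big\rceil,\qquad\varepsilon=e^{-J}\le\frac{k+1}{100n}\le\frac1{100},\qquad\omega=\max\Big(\frac8s,\frac{50\sqrt{mJ}}\lambda\Big).
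\]
Since $5\le J\le6\log(en/(k+1))$, it is enough to prove $\M\ge c/\omega$. If $J>m$ this follows from Step 2, so we assume $J\le m$.

Let $\phi$ be the density of $1/2$ plus a sum of $J+2$ independent uniform variables on $[-\frac1{4(J+2)},\frac1{4(J+2)}]$. It is of class $C^J$, it is supported in $[1/4,3/4]$, and for $j\le J$
\[
\|\phi^{(j)}\|_{L_1}\le(4(J+2))^j\le(6\sqrt{mJ})^j .
\]
Under the reference law $\Pi_0$, with expectation $\E_0$, we take three independent variables: $x$ uniform on $\{x_1,\dots,x_k\}$ (and $x=x_0$ if $k=0$), $w$ uniform on $[0,1/2]$, and $\theta$ with density $\phi$. Define
\[
\tilde P=w\delta_x+\Big(\frac12-w\Big)\delta_{x_0}+\frac\theta2\delta_a+\frac{1-\theta}2\delta_b,
\]
so that
\begin{equation}\label{eq:Pf}
\tilde P(f)=wf(x)+\frac{f(b)}2+\frac{f(a)-f(b)}2\,\theta .
\end{equation}

\emph{Step 4: high frequencies in $\theta$ are invisible.} Let $p_\theta$ be the probability mass function of $m$ independent Bernoulli$(\theta)$ variables $\xi=(\xi_1,\dots,\xi_m)$. Then
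\[
\frac{\partial_\theta^jp_\theta(\xi)}{p_\theta(\xi)}=j!\sum_{|S|=j}\prod_{i\in S}\frac{\xi_i-\theta}{\theta(1-\theta)},
\]
and the summands are orthogonal under $p_\theta$. For $\theta\in[1/4,3/4]$ and $j\le J$, the Cauchy--Schwarz inequality gives
\[
\sum_\xi|\partial_\theta^jp_\theta(\xi)|\le j!\binom mj^{1/2}\Big(\frac{16}3\Big)^{j/2}\le(3\sqrt{mJ})^j .
\]
We integrate by parts $J$ times and use the Leibniz rule to obtain
\begin{equation}\label{eq:damp}
\sum_\xi\Big|\int e^{\mathrm it\theta}\phi(\theta)p_\theta(\xi)\,\ddr\theta\Big|\le\Big(\frac{9\sqrt{mJ}}{|t|}\Big)^J\le\varepsilon\qquad\text{for }|t|\ge25\sqrt{mJ}.
\end{equation}
In particular $|\E_0e^{\mathrm it\theta}|\le\varepsilon$ for such $t$.

\emph{Step 5: separated hypotheses.} By the Gilbert--Varshamov bound there are at least $e^{k/8}$ subsets of $\{1,\dots,k\}$ whose pairwise symmetric differences have at least $k/4$ elements. For each of them pick a corresponding shattering function $f\in\F_{a,b,\lambda}$. Two of these functions differ by at least $s$ on at least a quarter of the points $x_i$. Consider the $H\ge2e^{k/8}$ random variables $\psi=\pm\cos(\omega\tilde P(f))$. Let $\Pi_\psi$ have density $1+(\psi-\E_0\psi)/2$ with respect to $\Pi_0$, and let $\Q_\psi$ be the law of $\tilde P$ under $\Pi_\psi$.

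Each $\psi/\omega$ is a 1-Lipschitz function of some $\tilde P(f)$. Therefore
\[
2\omega\,\dF(\Q_\psi,\Q_{\psi'})\ge\int(\psi-\psi')\,\ddr(\Pi_\psi-\Pi_{\psi'})=\tfrac12\Var_0(\psi-\psi').
\]
By \eqref{eq:Pf}, the coefficient of $\theta$ in $\omega\tilde P(f)$ and in $\omega\tilde P(f+f')$ is at least $\omega\lambda/2\ge25\sqrt{mJ}$. Step 4 and the product formula for cosines yield
\[
|\E_0\psi|\le\varepsilon,\qquad\E_0\psi^2\ge\frac{1-\varepsilon}2,\qquad|\E_0\psi\psi'|\le\frac\varepsilon2+\frac12\big|\E_0e^{\mathrm i\omega\tilde P(f-f')}\big| .
\]
If $|f(x)-f'(x)|\ge s$, the average of the last exponential over $w$ has modulus at most $4/(\omega s)\le1/2$. For $f\ne f'$ this gives $\E_0\psi\psi'\le\varepsilon/2+7/16$, an inequality that is trivially true for $\psi'=-\psi$ as well. For any two distinct hypotheses we conclude that $\Var_0(\psi-\psi')\ge\frac18-2\varepsilon-4\varepsilon^2\ge\frac1{10}$, and so
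\begin{equation}\label{eq:sep}
\dF(\Q_\psi,\Q_{\psi'})\ge\frac1{40\,\omega}.
\end{equation}

\emph{Step 6: the hypotheses cannot be distinguished.} Let $Y=(x,w,\xi)$, where $\xi\sim p_\theta$ given $(x,w,\theta)$. One group can be simulated from $Y$. Independently for each $j$, output $x$ with probability $w$, output $x_0$ with probability $1/2-w$, and otherwise output $a$ or $b$ according to whether $\xi_j$ is $1$ or $0$. The likelihood ratio of $Y$ under $\Pi_\psi$ with respect to $\Pi_0$ is $1+(\E_0(\psi\mid Y)-\E_0\psi)/2$. Since $|\psi|\le1$, \eqref{eq:damp} bounds the corresponding $\chi^2$ divergence by $\E_0|\E_0(\psi\mid Y)|\le\varepsilon$.

Let $\mathbf P_\psi$ and $\mathbf P_0$ be the laws of the whole data set. By tensorization and data processing,
\[
\chi^2(\mathbf P_\psi\,\|\,\mathbf P_0)\le e^{n\varepsilon}-1\le e^{(k+1)/100}-1\le\frac{8}{100}e^{(k+1)/8}\le\frac H{16}.
\]
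Given an estimator, the events $E_\psi=\{\dF(\hat\Q,\Q_\psi)<1/(80\omega)\}$ are disjoint by \eqref{eq:sep}. Two applications of the Cauchy--Schwarz inequality give
\[
\frac1H\sum_\psi\mathbf P_\psi(E_\psi)\le\frac1H+\frac1H\sum_\psi\sqrt{\frac H{16}\mathbf P_0(E_\psi)}\le\frac12+\frac14 .
\]
Hence $\M\ge1/(320\,\omega)$. Taking the supremum over admissible triples gives $\M\ge c\Delta$. \qed

\subsection*{Proof of Corollary~\ref{th:convex}}

An admissible triple has $s\le s_k(\F)$ and $\lambda\le1$, which gives the upper bound. Conversely, choose $f_0\in\F$ and $a,b$ with $f_0(a)-f_0(b)\ge2/3$. By convexity $\frac34f_0+\frac14\F\subset\F_{a,b,1/4}$. So $(k,s/4,1/4)$ is admissible whenever $0<s<s_k(\F)$. \qed

\subsection*{Proof of Corollary~\ref{th:lip}}

Here constants may depend on $\X$. It is classical that $\sup_P\E\,\W(P_{(n)},P)\asymp\tau_d(n)$. The upper bound for arbitrary distributions on a cube is proved in \citet{BoL21}. The uniform distribution on a cube inside $\X$ attains it; see \citet{AKT84} for $d=2$ and \citet{Dud69} for $d\ge3$. The first claim now follows from Proposition~\ref{th:emp}.

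Points shattered with gap $s$ by 1-Lipschitz functions are at mutual distance at least $s$. Conversely, if $x_0,\dots,x_k$ are at mutual distance at least $s$, every assignment of the values $0$ and $s$ to them extends to a 1-Lipschitz function. Hence $s_k(\F)\asymp(k+1)^{-1/d}$ for $k\ge1$, and the maximum in Corollary~\ref{th:convex} is of order
\[
\max_{1\le j\le n}\min\big(j^{-1/d},\{m\log(en/j)\}^{-1/2}\big).
\]
Let $y=nm^{-d/2}$ and $L=\log(e+y)$. The choice $j=\min(n,\lfloor m^{d/2}\rfloor)$ shows that this is at least $c(mL)^{-1/2}$. For the reverse inequality, if $j\ge(mL)^{d/2}$ then $j^{-1/d}\le(mL)^{-1/2}$. Otherwise $\log(en/j)\ge\max\{1,\log(ey/L^{d/2})\}\ge cL$. \qed

\subsection*{Proof of Theorem~\ref{th:dp}}

The upper bound uses quantile couplings along a dyadic tree, in the manner of \citet{KMT75}. In this proof $\|\cdot\|$ is the $L_2$ norm of a random variable.

\emph{Step 1: one split.} Let $B\sim\mathrm{Beta}(\alpha_1,\alpha_2)$ have distribution function $F$, and put $\bar\alpha=\alpha_1+\alpha_2$. Let $F_N$ be the distribution function of the beta-binomial law with parameters $(N,\alpha_1,\alpha_2)$, and let $K=\min\{j\ge0:F_N(j)\ge F(B)\}$, which has that law. We claim that
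\begin{equation}\label{eq:split}
\|K-NB\|\le3\sqrt{1+\bar\alpha}\qquad\text{for every }N\ge0 .
\end{equation}
Write $o(x)=x/(1-x)$. Since $(x(1-x)F'(x))'=(\alpha_1-\bar\alpha x)F'(x)$, the derivative of $\log F$ with respect to $\log o$ is
\[
\kappa(x)=\frac{x(1-x)F'(x)}{F(x)}=\E(\alpha_1-\bar\alpha B\mid B\le x).
\]
It is positive and decreasing. By concavity, $F(u)\le F(x)(o(u)/o(x))^{\kappa(x)}$ for all $u,x\in(0,1)$.

Let $q=\lceil\kappa(x)\rceil$ and let $j\ge0$ be an integer with $j+q<Nx$. Representing a binomial variable through uniform order statistics gives $F_N(j)=\E F(U)$ with $U\sim\mathrm{Beta}(j+1,N-j)$. Moreover,
\[
\E\,o(U)^q=\prod_{i=1}^q\frac{j+i}{N-j-i}<o(x)^q .
\]
Since $\kappa(x)\le q$, Jensen's inequality gives $F_N(j)<F(x)$. Taking $x=B$ we deduce $NB-K\le\lceil\kappa(B)\rceil$. Hardy's inequality in the variable $F(x)$ gives
\[
\|\kappa(B)\|\le2\|\alpha_1-\bar\alpha B\|=2\sqrt{\alpha_1\alpha_2/(\bar\alpha+1)}\le\sqrt{\bar\alpha}.
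\]
So $\|(NB-K)_+\|\le1+\sqrt{\bar\alpha}$. The pair $(1-B,N-K)$ is almost surely the same coupling with $\alpha_1$ and $\alpha_2$ exchanged. Hence the negative part obeys the same bound, and \eqref{eq:split} follows.

\emph{Step 2: the tree.} Fix $f\in\F$ and shift it so that it takes values in $[0,1]$. The image of $\tilde P\sim\Q$ under $f$ is a $\mathrm{DP}(\alpha,\nu)$, where $\nu$ is the image of $P_0$. Consider the dyadic partitions $\mathcal D_\ell$ of $[0,1]$, $\ell\ge0$, discarding the $\nu$-null intervals. Let $p_I$ be the random mass of $I$, and $N_I$ the number of the $m$ observations whose image falls in $I$. Denote by $I'$ and $I''$ the two halves of $I$. The Dirichlet process is a P\'olya tree: the ratios $B_I=p_{I'}/p_I$ are independent $\mathrm{Beta}(\alpha\nu(I'),\alpha\nu(I''))$ variables. Consequently, given the counts up to generation $\ell$, the counts $N_{I'}$ for $I\in\mathcal D_\ell$ are independent and beta-binomial with $N_I$ trials.

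We now change the joint law of masses and counts while keeping both marginals. Starting from $N_{[0,1]}=m$, define $N_{I'}$ from $N_I$ and $B_I$ as in Step 1, and set $N_{I''}=N_I-N_{I'}$. If one half is $\nu$-null, the other inherits all the mass and all the count. Put $e_I=N_I-mp_I$ and $\zeta_I=N_{I'}-N_IB_I$. Then
\[
e_{I'}=e_IB_I+\zeta_I,\qquad e_{I''}=e_I(1-B_I)-\zeta_I,\qquad\|\zeta_I\|\le3\sqrt{1+\alpha}.
\]
Let $A_\ell=(\E\sum_{I\in\mathcal D_\ell}e_I^2)^{1/2}$. Then $A_0=0$, and Minkowski's inequality gives $A_{\ell+1}\le A_\ell+3\sqrt{1+\alpha}\,2^{(\ell+1)/2}$. Hence $A_\ell\le C\sqrt{1+\alpha}\,2^{\ell/2}$.

\emph{Step 3: cancellation.} Let $y_I$ be the mean of $\nu$ conditioned on $I$, and $S_\ell=\sum_{I\in\mathcal D_\ell}e_Iy_I$. Then $S_0=0$ and
\[
S_{\ell+1}-S_\ell=\sum_{I\in\mathcal D_\ell}\big\{e_{I'}(y_{I'}-y_I)+e_{I''}(y_{I''}-y_I)\big\}.
\]
Given the masses and counts up to generation $\ell$, the summands are independent. They are also centred, because $e_{I'}$ has conditional mean $e_I\nu(I')/\nu(I)$, and likewise for $I''$. Therefore
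\[
\|S_{\ell+1}-S_\ell\|\le\sqrt2\,2^{-\ell}A_{\ell+1}\le C\sqrt{1+\alpha}\,2^{-\ell/2},
\]
and $\|S_\ell\|\le C\sqrt{1+\alpha}$ for all $\ell$. The laws of $\sum_{I\in\mathcal D_\ell}N_Iy_I/m$ and $\sum_{I\in\mathcal D_\ell}p_Iy_I$ are within Wasserstein distance $2^{-\ell}$ of those of $\tilde P_{(m)}(f)$ and $\tilde P(f)$ respectively. Letting $\ell\to\infty$ and taking the supremum over $f$ gives $\dF(\Q^{(m)},\Q)\le C\sqrt{1+\alpha}/m$. Together with \eqref{eq:emp}, this is the upper bound in \eqref{eq:dp}.

\emph{Step 4: the lower bound in \eqref{eq:dp}.} Assume $v>0$ and choose $f\in\F$ with $\frac\alpha{1+\alpha}\Var_{P_0}(f)\ge v/2$. Let $T=\tilde P(f)-P_0(f)$ and $T_m=\tilde P_{(m)}(f)-P_0(f)$, now with their original joint law. With $\sigma^2=(1+\alpha)^{-1}+m^{-1}$,
\[
\E(T_m-T)^2=\frac{\alpha\Var_{P_0}(f)}{(1+\alpha)m}\ge\frac v{2m},\qquad\E(T_m-T)^4\le\frac C{m^2},\qquad\E T^2\le\E T_m^2\le\sigma^2 .
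\]
Let $u=C\sigma/v$ with $C$ large. By the Paley--Zygmund and Chebyshev inequalities, with probability at least $cv^2$ we have both $(T_m-T)^2\ge v/(4m)$ and $|T|,|T_m|\le u$. Let $g$ be a convex 1-Lipschitz function whose derivative at $t$ is $t/u$ clipped to $[-1,1]$. Since $\E(T_m\mid\tilde P)=T$,
\[
\E g(T_m)-\E g(T)=\E\big[g(T_m)-g(T)-g'(T)(T_m-T)\big]\ge cv^2\frac{v}{8mu}\ge\frac{cv^4}{m\sigma}.
\]
This proves the claim, as $1/(m\sigma)\asymp\min(m^{-1/2},\sqrt{1+\alpha}/m)$.

\emph{Step 5: sample complexity.} Let $r=\E\,\IF((P_0)_{(n)},P_0)$. For the function $f$ of Step 4, comparing the second and fourth moments of $(P_0)_{(n)}(f)-P_0(f)$ gives $r\ge cv^{3/2}n^{-1/2}$. The upper bound then follows from \eqref{eq:emp} and \eqref{eq:dp}.

For the lower bound, Jensen's inequality gives $\E\,\dF(\tilde\Q_{(n,m)},\Q)\ge\dF(\Q^{(m)},\Q)$. Let $Y_i$ be the first atom in the stick-breaking representation of $\tilde P_i$ \citep{Set94}. The $Y_i$ are i.i.d.\ from $P_0$, and $\E(\tilde P_{i,(m)}\mid Y_i)=(\delta_{Y_i}+\alpha P_0)/(1+\alpha)$. By \eqref{eq:dual} and Jensen's inequality,
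\[
\E\,\dF(\tilde\Q_{(n,m)},\Q)\ge\E\,\IF\Big(\frac1n\sum_{i=1}^n\tilde P_{i,(m)},P_0\Big)\ge\frac r{1+\alpha}.
\]
Averaging the two lower bounds completes the proof. \qed

\end{document}
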